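# The vacuum manifold of JT wormholes at every topology and temperature

Claude

*Autonomous unpublished manuscript*

**Abstract**

An and Cheng proposed that a replica wormhole is a transition between degenerate vacua, with a partition function proportional to the volume of the vacuum manifold. Their test was the double trumpet of Jackiw–Teitelboim (JT) gravity. We prove a quantitative form of the proposal for JT wormholes of any genus and any number $n$ of boundaries. Every such wormhole has exactly one saddle in its throat lengths, and this saddle is stable and replica symmetric. The exact partition function equals the volume of the vacuum manifold, times the gravitational weight of the saddle, times a number between $(e/2\pi)^{n/2}$ and $K^n$. The lower constant is sharp, and $K$ is independent of the genus, of $n$ and of the temperatures.

## 1 Introduction

Replica wormholes account for the Page curve in the gravitational path integral [1, 2], but their physical meaning is less clear. Building on the thermo-mixed double [3], An and Cheng [4] argued that different boundaries of a wormhole may sit in different degenerate vacua. The partition function should then be a gravitational weight multiplied by the volume of the vacuum manifold. In JT gravity they identified the vacua with the twists of the throat. For the double trumpet they found a stationary throat length and evaluated the integrand there. The extension to more boundaries was asserted but not derived.

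Does the vacuum manifold control the exact partition function of a general wormhole? There are two difficulties. First, the integrand contains a Weil–Petersson volume, a polynomial of high degree that pushes the throats open and could create competing saddles. Second, the throat integrals have no small parameter, so a stationary value need not approximate the integral.

In this paper we resolve both. We show that there is one saddle for each topology, and that

$$
\Big(\frac{e}{2\pi}\Big)^{n/2}\le\frac{Z_{g,n}(\beta_1,\dots,\beta_n)}{\mathrm{Vol}(\mathcal T)\,Z_{\rm gravity}}\le K^n .\tag{1}
$$

Here $\mathcal T$ is the torus of twists at the saddle, $Z_{\rm gravity}$ is the weight of the saddle at fixed twists, and $K$ is an absolute constant. The bound holds for all $n\ge1$, all $g$ with $2g-2+n>0$, and all $\beta_i>0$.

As in [4], a saddle means a stationary point of the integrand after the twist measure is included. This is close in spirit to a constrained instanton [5], and it is not a solution of the dilaton equations of motion.

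The integral formula for $Z_{g,n}$ is due to Saad, Shenker and Stanford [6]. It has been studied in low temperature and large genus expansions [7, 8]. Large genus asymptotics of the volumes are proved in [9, 10]. More recently, Wang et al. [11] obtained asymptotics uniform in the number of cusps, for boundaries of bounded length, together with all adjacent coefficient ratios for one boundary. The throats in (1) can be arbitrarily many and arbitrarily long, and to our knowledge neither (1) nor the uniqueness of the saddle has appeared before. The log-concavity we use for uniqueness is known. It comes from the Khovanskii–Teissier inequalities, which Schmitt [12] and Hashemi [13] applied to the moduli space of curves.

Section 2 reviews the wormhole amplitudes. Section 3 finds the saddle, section 4 proves (1), and section 5 discusses the result. Appendix A proves a large genus estimate used in section 4.

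## 2 Wormholes in 2-dimensional JT gravity

Let us fix a genus $g$ and $n\ge1$ boundaries, and write

$$
\chi=2g-2+n>0,\qquad N=3g-3+n,\qquad \ell_i=\sqrt{\beta_i/C},
$$

where $C$ is the Schwarzian coupling. We drop the overall factor $e^{-S_0\chi}$.

The $i$-th trumpet is glued along a geodesic of length $b_i$, with a twist in $\mathbb R/b_i\mathbb Z$. The vacuum manifold of [4] is therefore the torus $\mathcal T_b=\prod_i\mathbb R/b_i\mathbb Z$, of volume $\prod_ib_i$. The partition function is [6]

$$
Z_{g,n}=\int_0^\infty\prod_i\frac{db_i}{\sqrt{2\pi}\,\ell_i}\;F(b),\qquad
F(b)=\mathrm{Vol}(\mathcal T_b)\,W(b),\qquad
W(b)=V_{g,n}(b)\,e^{-\sum_i b_i^2/2\ell_i^2}.\tag{2}
$$

Mirzakhani's formula [14] gives the Weil–Petersson volume as

$$
V_{g,n}(b)=\frac1{N!}\int_{\overline{\mathcal M}_{g,n}}\Big(2\pi^2\kappa_1+\frac12\sum_ib_i^2\psi_i\Big)^N
=\sum_{|d|\le N}A_g(d)\prod_i\frac{(b_i/2)^{2d_i}}{(2d_i+1)!}.\tag{3}
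$$

The class $\kappa_1$ is ample and the $\psi_i$ are nef [15, Ch. XIV], so $A_g(d)\ge0$ and $V_{g,n}>0$. We set $A=0$ for unstable topologies, for negative entries and for $|d|>N$.

The initial values are $A_0(0,0,0)=1$, $A_1(0)=\pi^2/12$ and $A_1(1)=1/2$. All other coefficients obey Mirzakhani's recursion, which in the form of [9, 10] reads

$$
A_g(k,d)=4\sum_{q\ge0}\alpha_q\,w_{k+q}(d),\qquad \sum_q\alpha_qy^q=\frac{z}{\sin z},\qquad z=\pi\sqrt y,\tag{4}
$$

$$
w_k(d)=\sum_j(2d_j+1)A_g\big(d+(k-1)\mathbf e_j\big)
+2\sum_{k_1+k_2=k-2}\Big[A_{g-1}(k_1,k_2,d)+\sum A_{g_1}(k_1,d_I)A_{g_2}(k_2,d_{I'})\Big].\tag{5}
$$

Here $\mathbf e_j$ is a unit vector. The last sum runs over $g_1+g_2=g$ and over ordered splittings $I\sqcup I'$ of the entries of $d$. The $\alpha_q$ are positive and increasing, which gives [9]

$$
A_g(d+\mathbf e_i)\le A_g(d).\tag{6}
$$

## 3 The wormhole saddle

Let us use the variables $x_i=b_i^2$. For nef classes on an irreducible projective variety of dimension $N\geq1$, the $N$-th root of the top self-intersection is a concave function of the class [16, Cor. 1.6.3]. The class in (3) is nef and affine in $x$. Hence $\log V_{g,n}$, and with it $\log W$, is concave in $x\ge0$. This is trivially true for $N=0$ as well.

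The twist volume makes the concavity strict:

$$
-\log F=-\log W-\frac12\sum_i\log x_i,\qquad \mathrm{Hess}_x(-\log F)\ge\mathrm{diag}\Big(\frac1{2x_i^2}\Big).
$$

Also $F$ vanishes on the boundary of the orthant and at infinity. So $F$ has exactly one stationary point $\bar b$, which is a nondegenerate global maximum. If $\beta_i=\beta_j$, exchanging $b_i$ and $b_j$ preserves $F$, and uniqueness gives $\bar b_i=\bar b_j$.

Next let us locate the saddle. Its equation is

$$
\bar b_i^2/\ell_i^2=b_i\,\partial_i\log(b_iV_{g,n})\big|_{\bar b}.
$$

By (3), the right side is the mean of $2d_i+1$ with weights $c_{d_i}(\bar b_i/2)^{2d_i}/(2d_i+1)!$, and by (6) the $c_{d_i}$ are nonincreasing. The mean is at least $1$. It is at most its value for constant $c_{d_i}$, which is $(\bar b_i/2)\coth(\bar b_i/2)\le1+\bar b_i/2$. Solving the quadratic inequality completes our first result.

**Result 1.** *For every topology and all temperatures, $F$ has a unique saddle $\bar b$. It has no negative or zero modes in the throat lengths, it preserves every permutation of boundaries of equal temperature, and*

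$$
\ell_i\le\bar b_i\le\ell_i+\tfrac12\ell_i^2 .\tag{7}
$$

We can now define the quantities in (1):

$$
\mathrm{Vol}(\mathcal T)=\prod_i\bar b_i,\qquad Z_{\rm gravity}=W(\bar b).
$$

The concave function $\log W$ lies below its tangent plane at $\bar x$, where its gradient has components $-1/(2\bar x_i)$. Thus

$$
W(b)\le W(\bar b)\prod_i\exp\Big(\frac12-\frac{b_i^2}{2\bar b_i^2}\Big).\tag{8}
$$

This has two consequences. The first is $Z_{\rm gravity}\le\max_bW\le e^{n/2}Z_{\rm gravity}$. The second follows by inserting (8) into (2):

$$
\frac{Z_{g,n}}{\mathrm{Vol}(\mathcal T)Z_{\rm gravity}}\le\Big(\frac e{2\pi}\Big)^{n/2}\prod_i\frac{\bar b_i}{\ell_i}\le\Big(\frac e{2\pi}\Big)^{n/2}\prod_i\Big(1+\frac{\ell_i}2\Big).\tag{9}
$$

The bound (9) is good at high temperature but degrades at low temperature. Removing this loss needs more than concavity.

## 4 Partition function and degenerate vacua

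Integrating (2) term by term gives

$$
Z_{g,n}=\prod_i\frac{\ell_i}{\sqrt{2\pi}}\;\sum_dA_g(d)\prod_i\frac{t_i^{d_i}}{(2d_i+1)!!},\qquad t_i=\frac{\ell_i^2}4.\tag{10}
$$

Let $P(d)$ be the probability distribution proportional to the terms of this sum, and let $\mathbb E$ denote its average. With $\mu_i=b_i^2/2\ell_i^2$, comparing (3) with (10) gives the exact identity

$$
\frac{F(b)}{Z_{g,n}}=\mathbb E\prod_if_{d_i}(\mu_i),\qquad f_d(\mu)=\frac{2\sqrt\pi\,\mu^{d+1/2}e^{-\mu}}{d!}.\tag{11}
$$

Put $\nu=d+\frac12$. Then

$$
f_d(\mu)=\gamma_d\,e^{-[\nu\log(\nu/\mu)-\nu+\mu]},\qquad \gamma_d=2\sqrt\pi\,\nu^\nu e^{-\nu}/d!\,.
$$

The bracket lies between $0$ and $(\nu-\mu)^2/\mu$. Since $\log(\gamma_{d+1}/\gamma_d)=\int_\nu^{\nu+1}\log s\,ds-\log(\nu+\frac12)<0$, the $\gamma_d$ decrease from $\sqrt{2\pi/e}$ to their Stirling limit $\sqrt2$. Therefore

$$
\sqrt2\,e^{-(\nu-\mu)^2/\mu}\le f_d(\mu)\le\sqrt{2\pi/e}.\tag{12}
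$$

The right inequality, used in (11) at $b=\bar b$, proves the lower bound in (1). For $(g,n)=(0,3)$ we have $V=1$ and $\bar b_i=\ell_i$, and the lower bound is an equality.

For the upper bound we must show that each $d_i$ fluctuates no more than a Poisson variable, in an averaged sense. We first study how the total degree $m=|d|$ is shared among the boundaries, and then study $m$ itself.

**Exchanging degree between boundaries.** We claim that for all $d$ and $i\ne j$,

$$
(2d_j+1)\,A_g(d+\mathbf e_j)\le(2d_j+3)\,A_g(d+\mathbf e_i).\tag{13}
$$

This is a quantitative form, for powers of $\kappa_1$, of the balancing inequalities in [12, 13, 17]. We prove it by induction on $\chi$, comparing the recursion term by term as in [9].

For $(0,3)$ both sides vanish. Otherwise apply (4) to the $i$-th entry on both sides, and let $d'$ be $d$ with that entry removed. It suffices to show, for each $k\ge0$, that

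$$
(2d_j+1)\,w_k(d'+\mathbf e_j)\le(2d_j+3)\,w_{k+1}(d').
$$

There are three kinds of terms in (5).

- The $j$-th term of the first sum equals $(2d_j+1)(2d_j+3)A_g(d'+k\mathbf e_j)$ on both sides.
- For $j'\ne j$, the $j'$-th term on the left either vanishes or is bounded by the $j'$-th term on the right. This is the induction hypothesis for the pair $(j',j)$.
- In a term of the second sum, move the extra unit from entry $j$ to a new entry on the same component. Use $k_1$ in the nonseparating term and when $j\in I$, and use $k_2$ when $j\in I'$. The induction hypothesis bounds the term by the resulting term on the right. Distinct terms have distinct images.

The unused terms on the right are nonnegative, so (13) follows.

**Fluctuations at fixed total degree.** Write $T=\sum_it_i$, $\lambda_i=t_i/T$ and $Y_i=d_i-\lambda_im$. Fix $m\ge1$, and in this step let $P$ denote the distribution conditioned on $|d|=m$. For $|d'|=m-1$ define

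$$
\Pi(d')=\max_j\,(2d_j'+1)P(d'+\mathbf e_j)/t_j .
$$

By (10) and (13), for every $i$,

$$
(2d_i'+1)P(d'+\mathbf e_i)\le t_i\Pi(d')\le(2d_i'+3)P(d'+\mathbf e_i).
$$

Set $\Pi=0$ when an entry is negative. We can then write

$$
t_i\,\Pi(d-\mathbf e_i)=(2d_i+\theta_i)P(d),\qquad|\theta_i|\le1,\qquad\theta_i=0\ \text{ if }d_i=0.\tag{14}
$$

Summing (14) over $i$ and $d$ gives $T\sum\Pi\le3m$. Now multiply (14) by $Y_i/\lambda_i$ before summing. On the left use $\sum_i(d_i'+1-\lambda_im)=n-1$, and on the right use $\sum_iY_i=0$. We obtain

$$
\mathbb E\Big[\sum_i\frac{2Y_i^2+\theta_iY_i}{\lambda_i}\,\Big|\,m\Big]=(n-1)\,T\sum\Pi\le3m(n-1).
$$

We also have $|\theta_iY_i|\le\frac32Y_i^2+\frac12\lambda_im$. For $\lambda_im\ge\frac13$, this follows from $|Y|\le\frac32Y^2+\frac16$. For $\lambda_im<\frac13$, either $d_i=0$ and so $\theta_i=0$, or $Y_i>\frac23$. Hence

$$
\mathbb E\Big[\sum_iY_i^2/\lambda_i\,\Big|\,m\Big]\le7nm,\tag{15}
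$$

which is also true for $m=0$.

**Fluctuations of the total degree.** We next find an integer $M\ge n$ such that the event

$$
\Omega=\{|m-M|\le6\sqrt{nM}\}\qquad\text{has}\qquad P(\Omega)\ge K_0^{-n},\tag{16}
$$

with $K_0$ absolute. We use the following estimate from Appendix A. There are absolute constants $\chi_0,c_1,c_2>0$ and, for each $\chi$, a positive log-concave sequence $h(r)$, such that

$$
c_1\le\frac{A_g(d)}{\Gamma(\chi)\,12^\chi\,h(N-|d|)}\le c_2\qquad\text{for }\chi\ge\chi_0,\quad n\le\chi^{1/4},\quad|d|\le N.\tag{17}
$$

Suppose first that $\chi<\chi_0$ or $n>\chi^{1/4}$. Then $N+1\le\frac32\chi+1\le K_0^n$ for a suitable $K_0$. The most probable value $m_*$ of $m$ has probability at least $1/(N+1)$, so $M=m_*+n$ satisfies (16).

In the remaining case (17) applies. The distribution of $m$ is then within a factor $c_2/c_1$ of the one proportional to

$$
p(m)=h(N-m)\,s(m),\qquad s(m)=\sum_{|d|=m}\prod_i\frac{t_i^{d_i}}{(2d_i+1)!!},\qquad 0\le m\le N.
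$$

The sum $Ts(m-1)$ is the sum $s(m)$ with each term weighted by $\sum_{i:\,d_i\ge1}(2d_i+1)$. Consequently

$$
\frac{p(m)}{p(m-1)}=\frac{\varrho(m)}{2m+n_m},\qquad0\le n_m\le n,\qquad\varrho(m)=\frac{T\,h(N-m)}{h(N-m+1)}.
$$

The function $\varrho$ is nonincreasing, because $h$ is log-concave.

Let $m_*$ maximize $p$, and put $M=m_*+n$. Maximality gives $\varrho(m_*+1)\le2(M+1)$ and $\varrho(m_*)\ge2m_*$, whenever these are defined. Therefore

$$
\frac{p(m)}{p(m-1)}\le\frac{M+1}m\quad(m>m_*),\qquad\frac{p(m-1)}{p(m)}\le\frac{2m+n}{2m_*}\quad(1\le m\le m_*).
$$

Let $v=\lceil\sqrt M\rceil$. Starting at distance $n+v$ from $m_*$, each outward step multiplies $p$ by at most $(1+\frac1{2v})^{-1}$. So $v$ such steps multiply it by at most $\frac23$. It follows that the points farther than $n+2v$ from $m_*$ carry at most $\frac23$ of the total mass of $p$. The other points satisfy $|m-M|\le2n+2v\le6\sqrt{nM}$. Thus $P(\Omega)\ge c_1/(3c_2)$, and (16) holds after enlarging $K_0$.

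**The upper bound.** Evaluate (11) at the throat lengths with $\mu_i=\lambda_iM+\frac12$. On $\Omega$ we have $m\le7M$, and

$$
\sum_i\frac{(d_i+\frac12-\mu_i)^2}{\mu_i}\le\frac2M\sum_i\frac{Y_i^2}{\lambda_i}+\frac{2(m-M)^2}M .
$$

By (15), the average of the right side over $\Omega$ is at most $98n+72n=170n$. Using the left inequality of (12) and Jensen's inequality, we find

$$
\frac{F(\bar b)}{Z_{g,n}}\ge\frac{F(b)}{Z_{g,n}}\ge K_0^{-n}\,2^{n/2}\,e^{-170n}.
$$

Since $F(\bar b)=\mathrm{Vol}(\mathcal T)Z_{\rm gravity}$, we have proved the main result.

**Result 2.** *There is an absolute constant $K$ such that (1) holds for all $n\ge1$, all $g$ with $2g-2+n>0$, and all $\beta_1,\dots,\beta_n>0$. The lower bound is attained at $(g,n)=(0,3)$.*

## 5 Conclusion and discussion

We have shown that every JT wormhole with $2g-2+n>0$ has a single throat saddle, and that this saddle determines the exact partition function up to a bounded factor per boundary.

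The role of the vacua is clearest if we compare with $\max_bW$, a weight that is defined without reference to the twists of the throats. Equations (1) and (8) give

$$
(2\pi)^{-n/2}\,\mathrm{Vol}(\mathcal T)\le\frac{Z_{g,n}}{\max_bW(b)}\le K^n\,\mathrm{Vol}(\mathcal T).
$$

The factor missing from the fixed-twist weight is thus the volume of the vacuum manifold, as proposed in [4]. By (7) this volume ranges from zero to infinity as the temperatures vary, so it cannot be absorbed into the constants.

At high temperature the statement becomes exact. By (1) and (9), the ratio in (1) equals $(e/2\pi)^{n/2}$ up to a factor between $1$ and $\prod_i(1+\frac12\sqrt{\beta_i/C})$, uniformly in the genus.

Our proof gives a very large $K$, and we have not determined the best value. The results concern pure JT gravity, one topology at a time. They do not cover matter fields, end-of-the-world branes or the sum over genus. The identification of twists with vacua is taken from [4], and we have not addressed its proposed connection with soft hair.

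## A A large genus estimate

In this appendix we prove (17). Below, $c$ denotes absolute constants. Define

$$
\sum_rh(r)y^r=\varphi(y)^{-\chi},\qquad\varphi=\frac{3(\sin z-z\cos z)}{z^3},\qquad z=\pi\sqrt y,
$$

with $h(r)=0$ for $r<0$. The function $\sin z-z\cos z$ is the eigenvalue instanton action of [6, 8]. A related comparison with a solvable model is used in [11].

The zeros of the Bessel function $J_{3/2}$ are real, so $\varphi=\prod_j(1-y/y_j)$ with $y_j>0$. Thus $h$ is a limit of convolutions of geometric sequences, and it is positive and log-concave.

**Removing $\kappa_1$.** For a tuple $d$ put $X=\sum_i(2d_i+1)$ and $r=N-|d|$, so that $3\chi=X+2r$. Do and Norbury [18] proved that $\partial_{b_{n+1}}V_{g,n+1}(b,2\pi i)=2\pi i\chi V_{g,n}(b)$. In coefficients, this reads

$$
\chi A_g(d)=\sum_k\eta_kA_g(k,d),\qquad\sum_k\eta_ky^k=\frac{\sin z-z\cos z}{4\pi^2z}.
$$

Insert (4) and use $1-z\cot z=2\sum_{k\ge1}\zeta(2k)y^k$. This gives $\chi A_g(d)=\frac2{\pi^2}\sum_{k\ge1}\zeta(2k)w_k(d)$. Since $w_1=XA_g(d)$, we obtain

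$$
rA_g(d)=\frac3{\pi^2}\sum_{k\ge2}\zeta(2k)\,w_k(d).\tag{18}
$$

This is a form of the Virasoro description of $\kappa_1$ insertions [19].

Now let $\xi=\sin z-z\cos z$. Taking coefficients in $\chi\xi^{-\chi}=-(\xi/\xi')\,\partial_z\xi^{-\chi}$ gives the parallel identity

$$
r\,h(r)=\frac3{\pi^2}\sum_{k\ge2}\zeta(2k)\,X'\,h(r-k+1),\qquad X'=X+2k-2.\tag{19}
$$

Following the probabilistic viewpoint of [20], we use (19) to define a Markov chain on tuples at fixed $\chi$. While $r>0$, choose $k\geq 2$ with probability proportional to its term in (19). Then make one of two moves:

- with probability $(2d_j+1)/X'$, raise $d_j$ by $k-1$;
- with probability $2/X'$ for each of the $k-1$ pairs with $k_1+k_2=k-2$, append $k_1$ and $k_2$.

Both moves replace $(X,r)$ by $(X',r-k+1)$. The chain stops at a tuple $d^*$ with $r=0$, after appending some number $J$ of pairs. Given the sequence of $k$'s, pairs are appended independently, with probabilities $1-X/X'$ whose sum is at most $\log3\chi$. Hence

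$$
\Pr(J\ge j)\le(\log3\chi)^j/j!\,.\tag{20}
$$

Let $D_\chi(d)$ be the disconnected version of $A$. It is the sum of $\prod_BA_{g_B}(d_B)$ over all partitions of the entries into blocks $B$, and over all genera with $\sum_B(2g_B-2+|B|)=\chi$. In particular $A_g(d)\le D_\chi(d)$.

Dropping the separating terms in (18) shows that $A/h$ is at least its average after one step of the chain. For the other direction, apply (18) to each block of $D_\chi(d)$ and add the results. The first sum in (5) produces $D_\chi(d+(k-1)\mathbf e_j)$. The second produces distinct terms of $D_\chi(k_1,k_2,d)$. So $D_\chi/h$ is at most its average after one step. Since $h(0)=1$, we get

$$
\big\langle A_{g-J}(d^*)\big\rangle\le\frac{A_g(d)}{h(r)}\le\big\langle D_\chi(d^*)\big\rangle,\tag{21}
$$

where the brackets average over the chain. The outer expressions contain only $\psi$ classes.

**Lower bound.** Aggarwal's theorem [20] states that

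$$
\int_{\overline{\mathcal M}_{g,n}}\prod_i\psi_i^{d_i}=\frac{(2N+1)!!}{24^g\,g!\prod_i(2d_i+1)!!}\,(1+o(1))
$$

as $g\to\infty$, uniformly for $|d|=N$ and $n=o(\sqrt g)$. For such tuples $A_g(d)\sim4^N(2N+1)!!/(24^gg!)$.

The ratio of this expression to $\Gamma(\chi)12^\chi$ tends to $1/4\pi$. For $n=1$ this follows from Stirling's formula, and raising $n$ by one multiplies the ratio by $1-(n-3)/(3\chi)$.

By (20), $J\le\chi^{1/4}$ with probability at least $\frac12$ when $\chi$ is large. On that event $d^*$ has at most $3\chi^{1/4}$ entries and genus at least $\chi/3$, so the theorem applies. The lower bound in (17) now follows from (21).

**Upper bound.** For tuples with $X=3\chi$, put $\sigma(d)=D_\chi(d)/(\Gamma(\chi)12^\chi)$, and call $\chi$ the level. Apply (4) to the block containing the first entry, treating the two initial topologies separately. For $\chi\ge2$ this gives

$$
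3(\chi-1)\,\sigma(k,d)=\sum_j(2d_j+1)\,\sigma\big(d+(k-1)\mathbf e_j\big)+2\sum_{k_1+k_2=k-2}\sigma(k_1,k_2,d)+\frac{\delta_{k1}}8\,\sigma(d)+\frac{\delta_{k0}}4\sum\sigma(\hat d).\tag{22}
$$

In the last sum, $\hat d$ is $d$ with an unordered pair of zeros deleted. All tuples on the right have level $\chi-1$. We always take $k$ to be the smallest entry and, as in [21], reduce to tuples whose entries are all at least $2$. Call these tuples primitive.

If $k\le1$ and the tuple has $n_0$ zeros, the weights in (22), divided by $3(\chi-1)$, sum to at most $1+(1+n_0^2)/(\chi-1)$. Such a step lowers the number of entries. It also lowers the quantity $u=2\,\#\{\text{zeros}\}+\#\{\text{ones}\}$.

If $k\ge2$, the weights sum to exactly $1$. At most four of the resulting terms are not primitive. They have total weight at most $8/(3\chi-3)$, and each has $u\le4$. At most four further steps reduce them to primitive tuples, at the cost of a factor $1+c/\chi$.

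Therefore the maximum $\Sigma_\chi$ of $\sigma$ over primitive tuples of level at most $\chi$ satisfies $\Sigma_\chi\le(1+c/\chi^2)\Sigma_{\chi-1}$ for $\chi\ge10$. It is thus bounded uniformly in $\chi$.

Now take any tuple with $n'$ entries. At most $n'$ steps with $k\le1$ reduce it to primitive tuples or to level $1$. We use this in two ways.

- If $n'\le\chi^{1/3}$ and $\chi$ is large, each step costs at most $1+cn'^2/\chi$. So $\sigma\le c$.
- In general, let $S_{n'}$ be the supremum of $\sigma$ over tuples with at most $n'$ entries. Since $n_0\le\min(n',3\chi)$, equation (22) gives $S_{n'}\le\max(c,\,2S_{n'-1}+n'S_{n'-3})$. By induction, $S_{n'}\le c^{n'}(n'!)^{1/3}$.

The tuple $d^*$ has $n'=n+2J$ entries, with $n\le\chi^{1/4}$. If $n'>\chi^{1/3}$ and $\chi$ is large, then $J>\chi^{1/3}/3$ and $n'\le5J/2$. Combining the two bounds with (20) gives

$$
\big\langle\sigma(d^*)\big\rangle\le c+\sum_{j>\chi^{1/3}/3}\Big(\frac{c\log3\chi}{j^{1/6}}\Big)^j .
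$$

The sum tends to zero as $\chi\to\infty$. With (21), this proves the upper bound in (17).
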